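\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\range}{range}
\newcommand{\st}{\mathbf{st}}
\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbf V}
\newcommand{\cA}{\mathcal A}
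\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\qW}{{\mathbb Q}^{\rm Sacks}_{(\kappa,W)}}

\begin{document}
\title[Strategically Complete Forcings Add a Diamond]{Strategically Complete Forcings\\ Add a Diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be regular and uncountable. We prove that every $(<\kappa)$-complete, or just $\kappa$-strategically complete, forcing that adds a new $\kappa$-sequence of ordinals forces $\diamondsuit_\kappa(S)$ for every stationary set $S$ of the ground model. Nothing is assumed about cardinal arithmetic: such a forcing always collapses $2^{<\kappa}$ to $\kappa$. For $(<\kappa)$-strategically complete forcings we obtain the collapse, and a diamond on every stationary set in the approachability ideal. This extends theorems of Mildenberger and Shelah on higher tree forcings.
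\end{abstract}

\maketitle

\section{Introduction}

A Cohen subset of a regular uncountable cardinal $\kappa$ gives rise to a $\diamondsuit_\kappa$-sequence, because any condition can be continued by whatever is to be guessed. Other $(<\kappa)$-complete forcings leave much less freedom. Whether they still force a diamond matters for iteration theory, since Baumgartner \cite{Ba} and Kanamori \cite{Ka} used $\diamondsuit_\kappa$ to show that products of $\kappa$-Silver forcing and iterations of $\kappa$-Sacks forcing preserve $\kappa^+$. By Shelah \cite{Sh922}, if $\kappa=\lambda^+=2^\lambda$, then a diamond already exists on every stationary set that avoids the cofinality $\cf(\lambda)$. This leaves $\aleph_1$, the cofinality $\cf(\lambda)$, and the limit cardinals.

Mildenberger and Shelah \cite{MS} removed the diamond from the hypotheses of Kanamori's theorem by showing that the first iterand forces it. For $\kappa=\kappa^{<\kappa}$ and stationary $S\subseteq\kappa$, they obtain $\bQ\Vdash\diamondsuit_\kappa(S)$ in the following situations.
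\begin{enumerate}[(a)]
\item $\bQ$ is $\kappa$-Sacks or $\kappa$-Silver forcing, $\kappa$ is a limit cardinal, and $S$ consists of regular limit cardinals or of ordinals of one cofinality \cite[Theorems 1.1, 1.2]{MS}.
\item $\bQ$ is the variant $\qW$, in which limits of splitting nodes have to split only at levels in a stationary set $W$, there is $\sigma$ with $2^{<\sigma}<\kappa=2^\sigma$, and $S\subseteq\cof(\cf(\sigma))$ is approachable \cite[Theorem 1.3]{MS}.
\item $\bQ$ is club Miller or club Laver forcing \cite[Theorem 1.6]{MS}.
\item $\kappa$ is a limit cardinal, $S$ has one cofinality, and $\bQ$ is $\kappa$-strategically complete with a strategy that offers a choice of one bit at club many rounds \cite[Subsection 4.1]{MS}.
\end{enumerate}
If $\kappa^{<\kappa}>\kappa$, then particular tree forcings are known to collapse cardinals, see \cite{MS1191} and \cite[Section 6]{MS}. At $\aleph_1$, Carlson and Laver \cite{CL} showed that ordinary Sacks forcing adds a diamond under CH. Ros{\l}anowski and Shelah \cite{RoSh} showed that so does any proper forcing of size at most $2^{\aleph_0}$ that collapses $\aleph_2$.

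We show that neither the shape of the forcing, nor the stationary set, nor cardinal arithmetic plays a role. We say that $\bP$ \emph{adds} an object of some kind if every condition forces that there is such an object outside $\bV$.

\begin{theorem}\label{main}
Let $\kappa$ be a regular uncountable cardinal, and let $\bP$ add a $\kappa$-sequence of ordinals.
\begin{enumerate}[(1)]
\item If $\bP$ is $\kappa$-strategically complete, then $\bP\Vdash\diamondsuit_\kappa(S)$ for every stationary $S\subseteq\kappa$ in $\bV$.
\item If $\bP$ is $(<\kappa)$-strategically complete, then $\bP\Vdash\diamondsuit_\kappa(S)$ for every stationary $S\in I[\kappa]$. In particular, $\bP\Vdash\diamondsuit_\kappa$.
\end{enumerate}
\end{theorem}

Since $\diamondsuit_\kappa$ implies $2^{<\kappa}=\kappa$, Theorem~\ref{main} contains a collapsing theorem. We prove it separately, and it takes most of the work.

\begin{theorem}\label{collapse}
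Let $\kappa$ be a regular uncountable cardinal, and let $\bP$ be $(<\kappa)$-strategically complete and add a $\kappa$-sequence of ordinals. Then $\bP$ adds a subset of $\kappa$, and $\bP\Vdash|(2^{<\kappa})^{\bV}|=\kappa$.
\end{theorem}

\begin{corollary}\label{trees}
Let $\kappa$ be regular and uncountable, and let $S,W\subseteq\kappa$ be stationary. Then $\kappa$-Sacks forcing, club Silver forcing, club Miller forcing, club Laver forcing and $\qW$ all force $\diamondsuit_\kappa(S)$.
\end{corollary}

Already this corollary goes beyond (a)--(d). For example, it covers Sacks forcing with $\kappa=\aleph_2=2^{\aleph_0}=2^{\aleph_1}$ and $S\subseteq\cof(\omega_1)$, non-approachable sets at successor cardinals, and $\qW$ at inaccessible cardinals.

A forcing that adds no $\kappa$-sequence has no effect on $\diamondsuit_\kappa(S)$, so this hypothesis is necessary. Part (1) of Theorem~\ref{main} can fail under the hypothesis of part (2), and distributivity cannot replace strategic completeness, see Remark~\ref{sharp}. We make no claim about stationary sets that are not in the ground model.

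The proofs build on several known ideas. A Bernstein diagonalisation over trees of conditions is used in \cite[Section 6]{MS} and in \cite{RoSh}. For $\kappa=\aleph_1$ and a forcing that adds a subset of $\omega_1$, little more is needed, and that case is probably folklore. Guessing by the branches through the part of a tree that is visible at $\delta$ goes back to the derivations of diamond from GCH \cite{Gr}. Our main observation in Section~\ref{S3} is that one and the same set of branches can index both the conditions and the codes for trees of conditions. Hence the diagonalisation works whatever the size of that set is. In Section~\ref{S4} we use Shelah's club guessing and his way of colouring by means of scales \cite{Shg}. We also play against many strategies at once, as Foreman and Magidor do in \cite{FM}; compare the partition theorems of Rubin and Shelah \cite{RuSh}.

\subsection*{Organisation of the paper}
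Section~\ref{S2} collects definitions and tools. Section~\ref{S3} constructs names of diamonds and proves Theorem~\ref{main} for forcings that add a subset of $\kappa$ and force $2^{<\kappa}=\kappa$. Section~\ref{S4} analyses names with more than $\kappa$ possible initial segments. Section~\ref{S5} completes the proofs of the two theorems. Section~\ref{S6} contains applications and examples.

\section{Background}\label{S2}

Throughout, $\kappa$ is a regular uncountable cardinal.

\subsection{Combinatorics}
We write $\cof(\sigma)$ for the class of ordinals of cofinality $\sigma$, and we put $\Omega=\kappa\cap\cof(\omega)$. For a club $E$, $\acc(E)$ is the set of its limit points. The relations $\trianglelefteq$ and $\triangleleft$ are those of initial segment and proper initial segment, and $\lg(s)$ is the length of $s$. A \emph{model} is an elementary submodel of $(H(\chi),\in,<^*)$, where $\chi$ is large enough for the objects at hand and $<^*$ is a well-ordering of $H(\chi)$.

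\begin{definition}
For $S\subseteq\kappa$, the principle $\diamondsuit_\kappa(S)$ asserts that there are $d_\delta\in{}^\delta2$ for $\delta\in S$ such that every $x\in{}^\kappa2$ satisfies $x\rest\delta=d_\delta$ for stationarily many $\delta\in S$. We abbreviate $\diamondsuit_\kappa(\kappa)$ by $\diamondsuit_\kappa$.
\end{definition}

The next lemma is the abstract form of Bernstein's argument, compare \cite[Section 6]{MS}.

\begin{lemma}\label{bernstein}
Let $B$, $Y$ and $X\neq\emptyset$ be sets. Let $\cF$ be a set of at most $|B|$ pairs $(f_1,f_2)$, where $f_1\colon B\to Y$ is one-to-one and $f_2\colon B\to X$. Then there is $h\colon Y\to X$ such that for each $(f_1,f_2)\in\cF$ some $b\in B$ satisfies $h(f_1(b))=f_2(b)$.
\end{lemma}

\begin{proof}
List $\cF$ in order type $|\cF|$. When a pair is treated, fewer than $|B|$ values of $h$ have been fixed. So we can choose $b$ such that $h(f_1(b))$ is still undefined, and set it equal to $f_2(b)$. At the end, extend $h$ to $Y$.
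\end{proof}

\subsection{The Ideal $I[\kappa]$ and Club Guessing}

\begin{definition}\label{Ikappa}
A set $S\subseteq\kappa$ is in $I[\kappa]$ if there are a club $E$ and bounded sets $a_\alpha\subseteq\kappa$ for $\alpha<\kappa$ with the following property. Every $\delta\in S\cap E$ has a cofinal subset $A_\delta$ of order type $\cf(\delta)<\delta$ such that $A_\delta\cap\beta\in\{a_\alpha:\alpha<\delta\}$ for all $\beta<\delta$.
\end{definition}

Listing the finite subsets of $\kappa$ shows that $\Omega\in I[\kappa]$. Apart from textbook results, the next theorem is the only one that we quote without proof.

\begin{theorem}[Shelah {\cite[Section 1]{Sh420}}, see also \cite{Ei}]\label{shelah}
If $\sigma$ is regular and $\sigma^+<\kappa$, then $I[\kappa]$ contains a stationary subset of $\kappa\cap\cof(\sigma)$.
\end{theorem}

\begin{definition}
A \emph{$\sigma$-ladder} is a strictly increasing $\sigma$-sequence of elements of $\Omega$. An $\omega$-ladder is called a \emph{block}. A \emph{$\sigma$-guide} is a function $F$ from ${}^{\sigma>}\kappa$ to the clubs of $\kappa$. A sequence $\bar\gamma$ of length at most $\sigma$ \emph{obeys} $F$ if $\gamma_i\in F(\bar\gamma\rest i)$ for all $i<\lg(\bar\gamma)$.
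\end{definition}

We need the following variant of Shelah's club guessing \cite[Chapter III]{Shg}.

\begin{lemma}\label{guess}
Let $\sigma$ be regular with $\sigma^+<\kappa$. There is a set $\cL$ of at most $\kappa$ many $\sigma$-ladders such that every $\sigma$-guide is obeyed by a member of $\cL$.
\end{lemma}

\begin{proof}
{\bf Case 1} $\sigma=\omega$.

For $\delta\in\kappa\cap\cof(\omega_1)$ fix a club $C_\delta\subseteq\delta$ of order type $\omega_1$. If $E$ is a club and $\delta\in\acc(E)$, let $\bar\gamma^{\delta,E}$ list the first $\omega$ elements of $C_\delta\cap E\cap\Omega$. We claim that there is a club $E_*$ such that every club contains one of the blocks $\bar\gamma^{\delta,E_*}$.

Otherwise there is a decreasing sequence of clubs $\seq{E_\xi}{\xi<\omega_1}$ such that $E_{\xi+1}$ contains no block $\bar\gamma^{\delta,E_\xi}$. Let $E=\bigcap_\xi E_\xi$, let $\delta\in\acc(E)\cap\cof(\omega_1)$, and let $\beta<\delta$ be the supremum of $\bar\gamma^{\delta,E}$. Each $\bar\gamma^{\delta,E_\xi}$ lies in $C_\delta\cap\beta$ and has an entry in $E_\xi\setminus E_{\xi+1}$. This is impossible, as $C_\delta\cap\beta$ is countable.

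Let $\cL$ consist of the blocks $\bar\gamma^{\delta,E_*}$. Given $F$, any block inside the club $\{\gamma:(\forall s\in{}^{\omega>}\gamma)\ \gamma\in F(s)\}$ obeys $F$.

{\bf Case 2} $\sigma>\omega$.

By Theorem~\ref{shelah}, fix a stationary $S\subseteq\kappa\cap\cof(\sigma)$, and sets $a_\alpha$ for $\alpha<\kappa$ and $A_\delta$ for $\delta\in S$ as in Definition~\ref{Ikappa}. Let $\cl$ denote closure in $\kappa$. There is a club $E_*$ such that every club includes one of the sets
\[
C_\delta=\cl(A_\delta)\cap E_*\cap\delta,\qquad \delta\in S\cap\acc(E_*).
\]
Otherwise we could choose a decreasing sequence of clubs $\seq{E_\xi}{\xi<\sigma^+}$ in which $E_{\xi+1}$ witnesses the failure of $E_\xi$. For $\delta\in S\cap\acc(\bigcap_\xi E_\xi)$, the sets $\cl(A_\delta)\cap E_\xi\cap\delta$ would then decrease strictly, although $|\cl(A_\delta)|=\sigma$.

Each $C_\delta$ is club in $\delta$. Put $b_\alpha=\cl(a_\alpha)\cap E_*$. For every $\beta<\delta$ there is $\alpha<\delta$ with $b_\alpha\cap\beta=C_\delta\cap\beta$.

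For any $b\subseteq\kappa$ we define $\gamma^b_i$ by recursion on $i<\sigma$, for as long as possible. With $\beta=\sup_{j<i}(\gamma^b_j+1)$, let $\gamma_i^b$ be the least $\gamma\in(b\cap\Omega)\setminus\beta$ such that $b_\alpha\cap\beta=b\cap\beta$ for some $\alpha<\gamma$. The first $i$ steps refer only to $b\cap\beta$. Hence
\begin{equation}\label{early}
\bar\gamma^b\rest i=\bar\gamma^{b_\alpha}\rest i\quad\text{for some }\alpha<\gamma_i^b.
\end{equation}
For $b=C_\delta$ all $\sigma$ steps can be carried out, because $\cf(\delta)=\sigma$ and $C_\delta\cap\Omega$ is cofinal in $\delta$. Let $\cL$ be the set of the ladders $\bar\gamma^{C_\delta}$.

Given $F$, let $E$ be the club of all $\gamma$ that lie in $F(\bar\gamma^{b_\alpha}\rest i)$ whenever $\alpha<\gamma$, $i<\sigma$ and this sequence is defined. If $C_\delta\subseteq E$, then $\bar\gamma^{C_\delta}$ obeys $F$ by \eqref{early}.
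\end{proof}

\subsection{Forcing}
As in \cite{MS}, $q\geq p$ means that $q$ is the stronger condition.

\begin{definition}
Let $p\in\bP$ and $\alpha\leq\kappa$. The game $G(p,\alpha)$ has rounds $i<\alpha$. In round $i$, player COM plays an upper bound $p_i$ of $\{p\}\cup\{q_j:j<i\}$, and player INC answers with some $q_i\geq p_i$. COM wins if he can move in every round. The forcing $\bP$ is \emph{$\alpha$-strategically complete} if COM has a winning strategy in $G(p,\alpha)$ for every $p$. It is \emph{$(<\kappa)$-strategically complete} if this holds for every $\alpha<\kappa$.

Given a winning strategy $\st$ for COM in $G(p,\alpha)$, a \emph{run} is a sequence $\bar q=\seq{q_j}{j<i}$ with $i<\alpha$ and $q_j\geq\st(\bar q\rest j)$ for all $j<i$. Then $\st(\bar q)$ is an upper bound of $p$ and of $\bar q$.
\end{definition}

\emph{From now until the end of Section~\ref{S5}, $\bP$ is $(<\kappa)$-strategically complete.} So $\bP$ adds no sequences of length $<\kappa$ of elements of $\bV$. In particular it preserves the cardinals $\leq\kappa$ and the regularity of $\kappa$. The following fact is standard.

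\begin{fact}\label{hit}
Let $\nu$ be regular and uncountable, and let $p$ force that $\dot C$ is closed and unbounded in $\nu$. There is a club $E\subseteq\nu$ such that for every $\beta\in E\cap\cof(\omega)$ some $q\geq p$ forces $\beta\in\dot C$.
\end{fact}

\begin{proof}
Let $\st$ be a winning strategy in $G(p,\omega+1)$. Club many $\beta$ have the form $N\cap\nu$ for a model $N$ containing $\bP,p,\dot C,\st$. Suppose that such a $\beta$ is the limit of $\seq{\beta_n}{n<\omega}$. Choose a run $\bar q$ of conditions $q_n\in N$ such that $q_n$ forces some ordinal in $N\setminus\beta_n$ into $\dot C$. Then $\st(\bar q)\Vdash\beta\in\dot C$.
\end{proof}

\begin{definition}
Let $p$ force that $\dot\eta$ is a $\kappa$-sequence of ordinals. For $\gamma<\kappa$ let
\[
L_\gamma(p)=\{s:(\exists q\geq p)\ q\Vdash\dot\eta\rest\gamma=s\}.
\]
The \emph{tree of possibilities} for $\dot\eta$ above $p$ is $T(p)=\bigcup_{\gamma<\kappa}L_\gamma(p)$.
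\end{definition}

These sets shrink when $p$ is strengthened, and $|L_\gamma(p)|$ is non-decreasing in $\gamma$.

\begin{lemma}\label{split}
Assume $\bP\Vdash\dot\eta\in{}^\kappa2\setminus\bV$. Let $p\in\bP$ and $|K|<\kappa$. Then there are conditions $r_w\geq p$ and pairwise incomparable sequences $s_w$, for $w\subseteq K$, with $r_w\Vdash s_w\triangleleft\dot\eta$. Consequently $|T(p)|=2^{<\kappa}$.
\end{lemma}

\begin{proof}
We may take $K$ to be an ordinal $\eps$ and index by $w\in{}^\eps2$. Fix a winning strategy $\st$ in $G(p,\eps+1)$. For $t\in{}^{\eps\geq}2$ we define a run $\bar q_t$ of length $\lg(t)$, taking unions at limits. Given $\bar q_t$, choose $\alpha_t$ such that $\st(\bar q_t)$ does not decide $\dot\eta(\alpha_t)$. For $j<2$, obtain $\bar q_{t\concat j}$ by appending an extension of $\st(\bar q_t)$ that forces $\dot\eta(\alpha_t)=j$. Finally let $r_w\geq\st(\bar q_w)$ decide an initial segment $s_w$ of $\dot\eta$ whose length exceeds $\alpha_{w\rest i}$ for all $i<\eps$. If $w\neq w'$ branch at $t$, then $s_w(\alpha_t)\neq s_{w'}(\alpha_t)$.
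\end{proof}

\section{The Case of a Forcing That Makes $2^{<\kappa}=\kappa$}\label{S3}

In this section we assume $\bP\Vdash\dot\eta\in{}^\kappa2\setminus\bV$. We fix a regular uncountable $\theta$ such that
\begin{equation}\label{theta}
(\theta=\kappa\ \text{ or }\ \theta^+=\kappa)\qquad\text{and}\qquad\bP\Vdash\kappa^{<\theta}=\kappa.
\end{equation}
The diamond comes from $\theta=\kappa$. The other possibility is used in Section~\ref{S5}.

Let $Z\in\bV$ be the least set with $\kappa\subseteq Z$ and $[Z]^{<\theta}\subseteq Z$. It is closed under finite tuples and under sequences of length $<\theta$. Since $\theta$ is regular, $|Z|=\kappa^{<\theta}$. By \eqref{theta} we can fix a name $\dot e$ for a function from $\kappa$ onto $Z$.

We define the names of our guesses. Let $M\subseteq Z$ be in $\bV$, and let $\delta,\ell<\kappa$ be limit ordinals with $\ell\leq\theta$. Put
\[
B=B(M,\ell)=\{\bar b\in{}^\ell Z:(\forall i<\ell)\ \bar b\rest i\in M\}.
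\]
For $\bar a,\bar b\in B$, consider the triples $(t,u,v)\in\bigcup_{i<\ell}a_i$ with $t\triangleleft\bar b$. Let $f_1^{\bar a}(\bar b)$ be the union of their second coordinates, and let $f_2^{\bar a}(\bar b)$ be the union of their third coordinates. Call $\bar a$ a \emph{code} if $f_1^{\bar a}$ and $f_2^{\bar a}$ map $B$ into ${}^\delta2$ and $f_1^{\bar a}$ is one-to-one.

There are at most $|B|$ codes. So Lemma~\ref{bernstein} gives $h_{M,\delta,\ell}\colon{}^\delta2\to{}^\delta2$ such that
\begin{equation}\label{catch}
\text{for every code $\bar a$ there is $\bar b\in B$ with }h_{M,\delta,\ell}(f^{\bar a}_1(\bar b))=f^{\bar a}_2(\bar b).
\end{equation}
We choose all these functions in $\bV$. Both $\dot e[\delta]$ and $\dot\eta\rest\delta$ are forced to lie in $\bV$, so we can define a name $\dot d_{\delta,\ell}$ by
\begin{equation}\label{name}
\bP\Vdash\dot d_{\delta,\ell}=h_{\dot e[\delta],\delta,\ell}(\dot\eta\rest\delta).
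\end{equation}

\begin{definition}
Let $\ell<\kappa$ be a limit ordinal with $\ell\leq\theta$. A model $N$ is \emph{$\ell$-approachable} if $|N|<\kappa$, $\kappa,\theta\in N$, $N\cap\kappa\in\kappa$, and $N\cap Z$ is the union of a $\subseteq$-increasing sequence $\bar K=\seq{K_i}{i<\ell}$ of sets of size $<\theta$ such that $\bar K\rest i\in N$ for all $i<\ell$.
\end{definition}

\begin{proposition}\label{engine}
Suppose that $p$ forces that $\dot x\in{}^\kappa2$ and that $\dot D$ is a club in $\kappa$. Let $\st$ be a winning strategy for COM in $G(p,\alpha)$, where $\ell<\alpha\leq\kappa$. Let $N$ be an $\ell$-approachable model that contains
\[
\mathbf c=(\bP,\dot\eta,\dot e,p,\dot x,\dot D,\st),
\]
and let $\delta=N\cap\kappa$. Then some $q\geq p$ forces $\delta\in\dot D$ and $\dot d_{\delta,\ell}=\dot x\rest\delta$.
\end{proposition}

\begin{proof}
Let $M=N\cap Z$ and $B=B(M,\ell)$, and let $\bar K$ witness approachability.

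{\bf Step 1} A tree of conditions.

By recursion on $i<\ell$ we define $q_t$ for all $t\in{}^iZ$, so that $\seq{q_{t\rest j}}{j\leq i}$ is a run. Given $t$, let
\[
p_t=\st(\seq{q_{t\rest j}}{j<i}),\qquad w_t=\{s\in K_i:s\trianglelefteq t\}.
\]
Let $\seq{(r_w,s_w)}{w\subseteq K_i}$ be the $<^*$-least family given by Lemma~\ref{split} for $p_t$ and $K_i$. Let $(q_t,\gamma_t,e_t,u_t,v_t)$ be the $<^*$-least tuple such that
\begin{enumerate}[(a)]
\item $q_t\geq r_{w_t}$;
\item $\gamma_t<\kappa$, $K_i\cap\kappa\subseteq\gamma_t$ and $\lg(s_{w_t})\leq\gamma_t$;
\item $q_t$ forces $\gamma_t\in\dot D$, $\dot e\rest\gamma_t=e_t$, $\dot\eta\rest\gamma_t=u_t$ and $\dot x\rest\gamma_t=v_t$;
\item $K_i\subseteq\range(e_t)$.
\end{enumerate}
Such a tuple exists, because $\kappa$ stays regular and no short sequences are added. The tuple depends on $t$ only through $p_t$, $K_i$ and $w_t$. The whole construction up to and including level $i$ is definable from $\mathbf c$, $Z$ and $\bar K\rest(i+1)$. So the tuple belongs to $N$ whenever $t\in N$.

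{\bf Step 2} Every $\bar b\in B$ ends at $\delta$.

Let $\bar b\in B$ and $q_{\bar b}=\st(\seq{q_{\bar b\rest i}}{i<\ell})$. For $t\triangleleft\bar b$ we have $t\in N$. Hence $\gamma_t<\delta$, and $\range(e_t)\subseteq M$ because $\gamma_t\subseteq N$. By (b), the ordinals $\gamma_t$ for $t\triangleleft\bar b$ are cofinal in $\delta$. By (d), the ranges of the $e_t$ cover $M$. Put $y_{\bar b}=\bigcup_{t\triangleleft\bar b}u_t$ and $x_{\bar b}=\bigcup_{t\triangleleft\bar b}v_t$. Then
\begin{equation}\label{branch}
q_{\bar b}\Vdash\delta\in\dot D\ \wedge\ \dot e[\delta]=M\ \wedge\ \dot\eta\rest\delta=y_{\bar b}\ \wedge\ \dot x\rest\delta=x_{\bar b}.
\end{equation}

{\bf Step 3} The map $\bar b\mapsto y_{\bar b}$ is one-to-one.

Let $\bar b\neq\bar b'$ be in $B$. Choose $j<\ell$ with $\bar b\rest j\neq\bar b'\rest j$, and choose $i\geq j$ with $\bar b\rest j\in K_i$. Then $w_{\bar b\rest i}\neq w_{\bar b'\rest i}$. Now let $i$ be least with this last property. By induction, $q_{\bar b\rest k}=q_{\bar b'\rest k}$ for all $k<i$, and so $p_{\bar b\rest i}=p_{\bar b'\rest i}$. Thus $u_{\bar b\rest i}$ and $u_{\bar b'\rest i}$ extend two different members of the same family $\seq{s_w}{w\subseteq K_i}$. They are therefore incomparable.

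{\bf Step 4} The tree has a code in $B$.

For $i<\ell$ let
\[
a_i=\{(t,\,u_t\rest K_i,\,v_t\rest K_i):t\in K_i\cap{}^{i\geq}Z\}.
\]
This is a subset of $Z$ of size $<\theta$, so $a_i\in Z$. For $i<\ell$, the sequence $\bar a\rest i$ belongs to $Z$ and is definable from $\mathbf c$, $Z$ and $\bar K\rest i$, so it belongs to $M$. Thus $\bar a\in B$.

Let $\bar b\in B$. Each $t\triangleleft\bar b$ lies in $K_i\cap{}^{i\geq}Z$ for all large $i$, and the sets $K_i$ cover $\delta$. Hence $f_1^{\bar a}(\bar b)=y_{\bar b}$ and $f_2^{\bar a}(\bar b)=x_{\bar b}$. By Step 3, $\bar a$ is a code.

By \eqref{catch} there is $\bar b\in B$ with $h_{M,\delta,\ell}(y_{\bar b})=x_{\bar b}$. By \eqref{name} and \eqref{branch}, the condition $q=q_{\bar b}$ is as required.
\end{proof}

\begin{corollary}\label{conditional}
Suppose that $\bP$ adds a subset of $\kappa$ and forces $2^{<\kappa}=\kappa$. Then both parts of Theorem~\ref{main} hold for $\bP$.
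\end{corollary}

\begin{proof}
As $\kappa$ is regular, \eqref{theta} holds with $\theta=\kappa$. Let $p,\dot x,\dot D$ be as in Proposition~\ref{engine}. In both parts we choose $\st$, and then a continuous increasing sequence $\seq{N_i}{i<\kappa}$ of models of size $<\kappa$ with $\kappa,\mathbf c\in N_0$ and $\seq{N_j}{j\leq i}\in N_{i+1}$. Club many limit ordinals $\delta$ satisfy $N_\delta\cap\kappa=\delta$, and we take such a $\delta$ in $S$.

(1) Let $\st$ be winning in $G(p,\kappa)$. The sets $K_i=N_i\cap Z$ for $i<\delta$ show that $N_\delta$ is $\delta$-approachable. So some $q\geq p$ forces $\delta\in\dot D$ and $\dot d_{\delta,\delta}=\dot x\rest\delta$. Hence the $\dot d_{\delta,\delta}$, for limit $\delta\in S$, are forced to form a diamond sequence.

(2) By Fodor's lemma we may shrink $S$ in advance so that $S\subseteq\cof(\sigma)$ for one $\sigma<\kappa$, and so that every $\delta\in S$ has a set $A_\delta$ as in Definition~\ref{Ikappa}. Let $\st$ be winning in $G(p,\sigma+1)$, and put $\seq{a_\alpha}{\alpha<\kappa}$ into $N_0$. Let $\seq{\alpha_i}{i<\sigma}$ be the increasing enumeration of $A_\delta$. Both $A_\delta\cap\alpha_i$ and $\seq{N_j}{j\leq\alpha_i}$ belong to $N_\delta$. So the sets $K_i=N_{\alpha_i}\cap Z$ show that $N_\delta$ is $\sigma$-approachable. Hence $\seq{\dot d_{\delta,\sigma}}{\delta\in S}$ is forced to be a diamond sequence. For the last assertion of Theorem~\ref{main}, take $S=\Omega$.
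\end{proof}

\section{The Case of a Large Tree of Possibilities}\label{S4}

In this section $\dot\eta$ names a $\kappa$-sequence of ordinals whose tree of possibilities has more than $\kappa$ nodes above every condition. We attach to each block a name for one bit, and we show that no condition decides this bit on blocks that are sufficiently spread out.

\subsection{Gauges}

\begin{definition}
A \emph{gauge above $p^*$} is a sequence $\seq{(\nu_\gamma,\dot\alpha_\gamma)}{\gamma\in\Omega}$ such that
\begin{enumerate}[(a)]
\item $\nu_\gamma$ is a regular uncountable cardinal, and $\dot\alpha_\gamma$ is a name for an ordinal below $\nu_\gamma$;
\item for every $p\geq p^*$ there is a club $E_p\subseteq\kappa$ such that, whenever $\gamma\in E_p\cap\Omega$ and $\beta<\nu_\gamma$, some $q\geq p$ forces a value greater than $\beta$ to $\dot\alpha_\gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{gauge}
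Suppose that $|T(p)|=\mu>\kappa$ for all $p\geq p_0$. Then there is a gauge above some $p^*\geq p_0$. Moreover, either all $\nu_\gamma$ are equal, or $\mu$ is a limit cardinal greater than $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
A \emph{ranking} of an infinite set $X$ is a map $\pi\colon X\to\cf(|X|)$ under which bounded sets have preimages of size $<|X|$. Every infinite set has a ranking, and a ranking is unbounded on each subset of size $|X|$.

{\bf Case 1} For every $p\geq p_0$ there is $\gamma$ with $|L_\gamma(p)|=\mu$.

We first check that $\cf(\mu)>\omega$. Otherwise $T(p_0)=\bigcup_{n<\omega}X_n$ with $|X_n|<\mu$. Some $q\geq p_0$ forces, for a fixed $n$, that $X_n$ contains arbitrarily long initial segments of $\dot\eta$. Then every element of $T(q)$ has an extension in $X_n$, so $|T(q)|\leq|X_n|\cdot\kappa<\mu$. This is a contradiction.

Let $p^*=p_0$ and $\nu_\gamma=\cf(\mu)$. Let $\dot\alpha_\gamma=\pi(\dot\eta\rest\gamma)$ for a ranking $\pi$ of $T(p_0)$. For $p\geq p^*$ we have $|L_\gamma(p)|=\mu$ for all large $\gamma$, so this is a gauge.

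{\bf Case 2} There is $p^*\geq p_0$ with $|L_\gamma(p^*)|<\mu$ for all $\gamma$.

Let $\mu_\gamma=\kappa+\sup_{\beta<\gamma}|L_\beta(p^*)|$. This is a continuous non-decreasing sequence of cardinals below $\mu$ with supremum $\mu$. So $\mu$ is a limit cardinal, and there is a club $E^*$ of limit ordinals $\gamma$ such that $\mu_\beta<\mu_\gamma$ for all $\beta<\gamma$. We show:
\begin{equation}\label{full}
\parbox{0.82\textwidth}{For every $p\geq p^*$ there is a club $E_p\subseteq E^*$ such that $|L_\gamma(p)|=\mu_\gamma^{\aleph_0}$ for all $\gamma\in E_p\cap\Omega$.}
\end{equation}
An element of $L_\gamma(p)$ is determined by its restrictions to a cofinal $\omega$-sequence in $\gamma$. This gives the inequality $\leq$.

For the converse, fix a winning strategy $\st$ in $G(p,\omega+1)$. For $\gamma\in E^*\cap\Omega$ consider the following game $\Gamma_\gamma$. In round $n<\omega$, player I plays $X_n\subseteq T(p)$ with $|X_n|<\mu_\gamma$. Player II answers with $(q_n,s_n)$ such that $\langle q_0,\dots,q_n\rangle$ is a run, $q_n\Vdash s_n\triangleleft\dot\eta$, $\lg(s_n)<\gamma$ and $s_n\notin X_n$. Player II wins if she can always move. By the Gale--Stewart theorem, $\Gamma_\gamma$ is determined.

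Suppose that I has a winning strategy $\mathbf s_\gamma$ for every $\gamma$ in a stationary set $S_0\subseteq E^*\cap\Omega$. We regard $\mathbf s_\gamma$ as a function of the previous moves of II, with value $\emptyset$ at illegal positions. Choose a model $N$ containing $\bP$, $\dot\eta$, $p$, $\st$, $\seq{\mu_\beta}{\beta<\kappa}$ and $\seq{\mathbf s_{\gamma'}}{\gamma'\in S_0}$, with $\gamma=N\cap\kappa\in S_0$. We show that II can answer $\mathbf s_\gamma$ forever with moves in $N$.

Let $\bar m\in N$ be the sequence of her moves so far, and let $\bar q$ be the corresponding run. Choose $\beta<\gamma$ with $|\mathbf s_\gamma(\bar m)|\leq\mu_\beta$. The set
\[
X=\bigcup\{\mathbf s_{\gamma'}(\bar m):\gamma'\in S_0,\ |\mathbf s_{\gamma'}(\bar m)|\leq\mu_\beta\}
\]
belongs to $N$ and has size at most $\mu_\beta<\mu=|T(\st(\bar q))|$. So $N$ contains some $q\geq\st(\bar q)$ and some $s\notin X$ with $q\Vdash s\triangleleft\dot\eta$. Since $s\in N$, we have $\lg(s)<\gamma$. Thus $(q,s)$ is a legal answer. This contradicts the choice of $\mathbf s_\gamma$.

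Hence there is a club $E_p\subseteq E^*$ such that II has a winning strategy for every $\gamma\in E_p\cap\Omega$. Fix such a $\gamma$ and such a strategy. Choose an increasing sequence of regular cardinals $\rho_n>\kappa$ with limit $\mu_\gamma$. At any position reached by her strategy, the set of all $s$ that she uses in answer to the possible next moves of I has size at least $\mu_\gamma$, since otherwise I could play this set. So at any such position in round $n$ she has $\rho_n$ answers whose sequences $s$ are distinct and of equal length.

This gives a tree of plays with $\prod_n\rho_n=\mu_\gamma^{\aleph_0}$ branches. The run along each branch has an upper bound that decides $\dot\eta\rest\gamma$, and different branches give different values. So \eqref{full} is proved. It also shows that $2^{\aleph_0}<\mu$.

For $\gamma\in E_{p^*}\cap\Omega$, let $\nu_\gamma=\cf(\mu_\gamma^{\aleph_0})$, which is uncountable by K\"onig's theorem. Let $\dot\alpha_\gamma=\pi_\gamma(\dot\eta\rest\gamma)$ for a ranking $\pi_\gamma$ of $L_\gamma(p^*)$. For the remaining $\gamma\in\Omega$ put $\nu_\gamma=\aleph_1$ and $\dot\alpha_\gamma=0$. By \eqref{full}, the clubs $E_p\cap E_{p^*}$ show that this is a gauge.
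\end{proof}

\subsection{Reading a Bit from a Block}

Let $\bar\nu=\seq{\nu_n}{n<\omega}$ be a sequence of regular uncountable cardinals. A \emph{$\bar\nu$-tree} is a non-empty set $U$ of finite sequences, closed under initial segments, such that for every $u\in U$ the set $\{\xi:u\concat\xi\in U\}$ of successor values is an unbounded subset of $\nu_{\lg(u)}$. We write $[U]$ for its set of infinite branches.

\begin{lemma}\label{colour}
Let $0<\nu\leq\min_n\nu_n$ be a cardinal. There is $c\colon\prod_n\nu_n\to\nu$ that maps $[U]$ onto $\nu$ for every $\bar\nu$-tree $U$.
\end{lemma}

\begin{proof}
There is an infinite $A\subseteq\omega$ on which $\bar\nu$ is constant or strictly increasing. If we keep only one successor of each node whose length is not in $A$ and then restrict to $A$, we obtain a $(\bar\nu\rest A)$-tree. So we may assume $A=\omega$.

We find a regular $\lambda\geq\nu_0$ and a map $\Xi\colon\prod_n\nu_n\to\lambda$ with the following property. For every $\bar\nu$-tree $U$, the image of $[U]$ contains all points of cofinality $\omega$ in some club of $\lambda$. This suffices: split $\lambda\cap\cof(\omega)$ into $\nu$ stationary sets, and let $c(y)$ be the index of the piece that contains $\Xi(y)$, if there is one.

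{\bf Case 1} $\bar\nu$ is constant.

Let $\lambda=\nu_0$ and $\Xi(y)=\sup_ny(n)$. For club many $\xi<\lambda$, every $u\in U\cap{}^{\omega>}\xi$ has successor values cofinal in $\xi$. If such a $\xi$ has cofinality $\omega$, then some $y\in[U]$ has supremum $\xi$.

{\bf Case 2} $\bar\nu$ is strictly increasing.

Let $\cD$ be a non-principal ultrafilter on $\omega$. Let $\lambda$ be the cofinality of the linear order $\prod_n\nu_n/\cD$, and let $\seq{f_\xi}{\xi<\lambda}$ be increasing and cofinal in it. Fewer than $\nu_0$ functions have a pointwise bound, so $\lambda\geq\nu_0$. Let $\Xi(y)$ be the least $\xi$ with $y<_\cD f_\xi$.

A $\bar\nu$-tree $U$ has fewer than $\nu_n$ nodes of length $n$. So for each $\zeta<\lambda$ there is $g_\zeta\in\prod_n\nu_n$ such that every node of length $n$ has a successor value in the open interval $(f_\zeta(n),g_\zeta(n))$. Club many $\xi<\lambda$ satisfy $g_\zeta<_\cD f_\xi$ for all $\zeta<\xi$. Suppose that such a $\xi$ is the limit of an increasing sequence $\seq{\zeta_m}{m<\omega}$. The sets
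\[
A_m=\{n\geq m:f_{\zeta_0}(n)\leq\dots\leq f_{\zeta_m}(n)\ \text{and}\ (\forall k\leq m)\ g_{\zeta_k}(n)\leq f_\xi(n)\}
\]
belong to $\cD$ and decrease. For $n\in A_0$, let $m(n)$ be the largest $m$ with $n\in A_m$. Choose $y\in[U]$ such that
\[
f_{\zeta_{m(n)}}(n)<y(n)<g_{\zeta_{m(n)}}(n)\qquad\text{for all }n\in A_0.
\]
Then $y<f_\xi$ on $A_0$, and $y>f_{\zeta_m}$ on $A_m$ for every $m$. So $\Xi(y)=\xi$.
\end{proof}

For the next two lemmas we fix a gauge above $p^*$. For a block $\bar\gamma$ we put $\bar\nu_{\bar\gamma}=\seq{\nu_{\gamma_n}}{n<\omega}$ and $\dot y_{\bar\gamma}=\seq{\dot\alpha_{\gamma_n}}{n<\omega}$. The latter is forced to lie in $\bV$.

\begin{lemma}\label{uniform}
Let $\rho\geq\kappa$, and let $\cC$ be a set of at most $\rho$ blocks. Assume that each entry $\gamma$ of each of these blocks satisfies $\nu_\gamma<\kappa$ or $\nu_\gamma>\rho$. Then for every $p\geq p^*$ there is an $\omega$-guide $F$ with the following property. If $\bar\gamma\in\cC$ obeys $F$, then there is a $\bar\nu_{\bar\gamma}$-tree $U$ such that for every $y\in[U]$ some $q\geq p$ forces $\dot y_{\bar\gamma}=y$.
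\end{lemma}

\begin{proof}
Fix a winning strategy $\st$ in $G(p,\omega+1)$. For $\bar\gamma\in\cC$ consider the following game. In round $n$, player I plays $\beta_n<\nu_{\gamma_n}$. Player II plays $q_n$ such that $\langle q_0,\dots,q_n\rangle$ is a run and $q_n$ forces a value greater than $\beta_n$ to $\dot\alpha_{\gamma_n}$. Again II wins if she can always move, and the game is determined.

A winning strategy for II yields a tree $U$ as required. Indeed, suppose that $u\in U$ comes with a position that follows her strategy and in which the forced values are $u$. Put $u\concat\xi$ into $U$ for every value $\xi$ that her strategy forces in answer to some move of I, and select one such continuation for each $\xi$. Every branch of $U$ then comes with a run, and this run has an upper bound.

Let $\cC'$ be the set of those $\bar\gamma\in\cC$ for which I has a winning strategy $\mathbf s_{\bar\gamma}$. We regard $\mathbf s_{\bar\gamma}$ as a function that sends each run of length $n$ to an ordinal below $\nu_{\gamma_n}$. It suffices to find a guide that no member of $\cC'$ obeys.

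We use recursion on $n$. Let $s$ be an initial segment of length $n$ of a member of $\cC'$, and suppose that $s$ obeys the part of $F$ defined so far. We define a non-empty set $P_s$ of fewer than $\kappa$ runs of length $n$, and we put
\[
F(s)=\bigcap\{E_{\st(\bar q)}:\bar q\in P_s\}.
\]
On all other sequences $F$ takes the value $\kappa$. Let $P_\emptyset$ consist of the empty run. Suppose that $\gamma\in F(s)$ and that $s\concat\gamma$ is an initial segment of a member of $\cC'$. Each $\bar q\in P_s$ is extended as follows.
\begin{enumerate}[(a)]
\item If $\nu_\gamma<\kappa$, then for each $\beta<\nu_\gamma$ we append one condition above $\st(\bar q)$ that forces a value greater than $\beta$ to $\dot\alpha_\gamma$.
\item If $\nu_\gamma>\rho$, then $\beta=\sup\{\mathbf s_{\bar\gamma}(\bar q):\bar\gamma\in\cC',\ s\concat\gamma\triangleleft\bar\gamma\}$ is below $\nu_\gamma$. We append one condition above $\st(\bar q)$ that forces a value greater than this $\beta$ to $\dot\alpha_\gamma$.
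\end{enumerate}
These conditions exist since $\gamma\in E_{\st(\bar q)}$. Let $P_{s\concat\gamma}$ be the set of the resulting runs. It has size $<\kappa$.

If $\bar\gamma\in\cC'$ obeyed $F$, then II could answer $\mathbf s_{\bar\gamma}$ forever by keeping her first $n$ moves in $P_{\bar\gamma\rest n}$. This is impossible.
\end{proof}

\begin{lemma}\label{bits}
There are names $\dot\tau_{\bar\gamma}$ for elements of $2$, one for each block $\bar\gamma$, with the following property. For every set $\cC$ of at most $\kappa$ blocks and every $p\geq p^*$ there is an $\omega$-guide $F$ such that $p$ does not decide $\dot\tau_{\bar\gamma}$ for any $\bar\gamma\in\cC$ that obeys $F$.
\end{lemma}

\begin{proof}
Let $S_0=\{\gamma\in\Omega:\nu_\gamma=\kappa\}$.

{\bf Case 1} $S_0$ is stationary.

Let $\dot C$ name the club $\{\beta<\kappa:(\forall\gamma\in S_0\cap\beta)\ \dot\alpha_\gamma<\beta\}$. Let $\dot\tau_{\bar\gamma}=1$ if and only if $\gamma_0\in\dot C$. Given $p$, choose $\gamma^*\in S_0\cap E_p$. For every $\beta>\gamma^*$, some extension of $p$ forces $\dot\alpha_{\gamma^*}>\beta$, and hence $\beta\notin\dot C$. Let $E$ be the club given by Fact~\ref{hit} for $p$ and $\dot C$. Then any guide with $F(\emptyset)=E\setminus(\gamma^*+1)$ works.

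{\bf Case 2} $S_0$ is disjoint from a club $E$.

Let $c_{\bar\gamma}$ be given by Lemma~\ref{colour} for $\bar\nu_{\bar\gamma}$ and $\nu=2$, and let $\dot\tau_{\bar\gamma}=c_{\bar\gamma}(\dot y_{\bar\gamma})$. Apply Lemma~\ref{uniform}, with $\rho=\kappa$, to the members of $\cC$ that lie inside $E$. Then intersect all values of the resulting guide with $E$.
\end{proof}

\subsection{From Sequences to Subsets}

\begin{proposition}\label{subset}
If $\bP$ adds a $\kappa$-sequence of ordinals, then it adds a subset of $\kappa$.
\end{proposition}

\begin{proof}
Suppose that $r$ forces that there is no new subset of $\kappa$. Among all $p_0\geq r$ and all names $\dot\eta$ that $p_0$ forces to be new $\kappa$-sequences of ordinals, choose a pair for which $\mu=|T(p_0)|$ is least. Then $|T(p)|=\mu$ for all $p\geq p_0$. The initial segments of $\dot\eta$ form a new subset of $T(p_0)$, so $\mu>\kappa$. Fix $p^*$ and a gauge as in Lemma~\ref{gauge}.

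{\bf Case 1} $\kappa\geq\aleph_2$.

Take $\cL$ from Lemma~\ref{guess} for $\sigma=\omega$. By Lemma~\ref{bits}, no $p\geq p^*$ decides $\seq{\dot\tau_{\bar\gamma}}{\bar\gamma\in\cL}$. So $p^*$ forces that this is a new two-valued function on a set of size at most $\kappa$, a contradiction.

{\bf Case 2} $\kappa=\aleph_1$, and all $\nu_\gamma$ are equal to $\nu$.

No $p\geq p^*$ decides $\seq{\dot\alpha_\gamma}{\gamma\in\Omega}$, so $\nu>\aleph_1$. By density, $p^*$ forces that the $\dot\alpha_\gamma$ are cofinal in $\nu$. Their closure is then a closed unbounded subset of $\nu$ of size $\aleph_1$. Fix in $\bV$ a partition of $\nu\cap\cof(\omega)$ into $\nu$ stationary sets. By Fact~\ref{hit}, the closure meets every piece. Hence $p^*$ forces $|\nu|=\aleph_1$, and a well-ordering of $\omega_1$ of type $\nu$ is new. This is a contradiction.

{\bf Case 3} $\kappa=\aleph_1$, and $\mu$ is a limit cardinal greater than $\rho=2^{\aleph_0}$.

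The tree of possibilities for a function from $\omega_1$ to $\rho^+$ has size at most $(\rho^+)^{\aleph_0}=\rho^+<\mu$. By the minimality of $\mu$, the condition $p^*$ forces that there is no new function from $\omega_1$ to $(\rho^+)^\bV$. It follows that $S_1=\{\gamma\in\Omega:\nu_\gamma\leq\rho\}$ is non-stationary, since otherwise no $p\geq p^*$ would decide $\seq{\dot\alpha_\gamma}{\gamma\in S_1}$.

Let $\cC$ be the set of all blocks disjoint from $S_1$. Then $|\cC|\leq\rho$, and every $\omega$-guide is obeyed by a member of $\cC$. For $\bar\gamma\in\cC$ let $c_{\bar\gamma}$ be given by Lemma~\ref{colour} for $\bar\nu_{\bar\gamma}$ and $\nu=\rho^+$. For $\delta<\omega_1$ put
\[
\dot\beta_\delta=\sup\{c_{\bar\gamma}(\dot y_{\bar\gamma}):\bar\gamma\in\cC,\ \sup\nolimits_n\gamma_n=\delta\}.
\]
This supremum can be computed in $\bV$ from $\seq{\dot\alpha_\gamma}{\gamma\in\Omega\cap\delta}$, which is forced to lie in $\bV$. So $\dot\beta_\delta<(\rho^+)^\bV$. By Lemma~\ref{uniform}, for each $p\geq p^*$ there is $\delta$ such that extensions of $p$ force values of $\dot\beta_\delta$ that are unbounded in $\rho^+$. So $p^*$ forces that $\seq{\dot\beta_\delta}{\delta<\omega_1}$ is new, a contradiction.
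\end{proof}

\section{Collapsing $2^{<\kappa}$}\label{S5}

Let $\bP$ add a $\kappa$-sequence of ordinals. By Proposition~\ref{subset} we can fix a name with $\bP\Vdash\dot\eta\in{}^\kappa2\setminus\bV$. For $\sigma<\kappa$ the set ${}^\sigma2$ is the same in $\bV$ and in the extension. We show in three lemmas, and then by induction, that it is forced to have size at most $\kappa$.

\begin{lemma}\label{gap}
If $\sigma$ is regular and uncountable and $\sigma^+<\kappa$, then $\bP\Vdash2^\sigma\leq\kappa$.
\end{lemma}

\begin{proof}
We may assume $2^{<\kappa}>\kappa$. By Lemmas~\ref{split} and~\ref{gauge}, densely many conditions $p^*$ have a gauge above them. Fix one, and take the names $\dot\tau_{\bar\gamma}$ from Lemma~\ref{bits}.

Let $\cL$ be as in Lemma~\ref{guess}. We cut ladders into blocks, writing $\bar\gamma^{[i]}=\seq{\gamma_{\omega\cdot i+n}}{n<\omega}$. Let $\cC=\{\bar\gamma^{[i]}:\bar\gamma\in\cL,\ i<\sigma\}$. For $r\geq p^*$, let $F_r$ be the guide given by Lemma~\ref{bits} for $\cC$ and $r$. For $\bar\gamma\in\cL$ put
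\[
\dot z_{\bar\gamma}=\seq{\dot\tau_{\bar\gamma^{[i]}}}{i<\sigma}.
\]
It suffices to show that for all $p\geq p^*$ and $z\in{}^\sigma2$ there are $\bar\gamma\in\cL$ and $q\geq p$ with $q\Vdash\dot z_{\bar\gamma}=z$.

Fix a winning strategy $\st$ in $G(p,\sigma+1)$. For an $(\omega\cdot i)$-ladder $s$ with $i\leq\sigma$, we try to define a run $\bar q_s=\seq{q_j}{j<i}$ by letting $q_j$ be the $<^*$-least extension of $\st(\bar q_s\rest j)$ that forces $\dot\tau_{s^{[j]}}=z(j)$. Whenever $i<\sigma$ and $\bar q_s$ exists, put
\[
F(s\concat u)=F_{\st(\bar q_s)}(u)\qquad\text{for }u\in{}^{\omega>}\kappa.
\]
On all other sequences let $F$ be $\kappa$. Choose $\bar\gamma\in\cL$ that obeys $F$.

We show by induction on $i\leq\sigma$ that $\bar q_s$ exists for $s=\bar\gamma\rest\omega\cdot i$. The runs extend one another, so limit steps are clear. If $\bar q_s$ exists and $i<\sigma$, then $\bar\gamma^{[i]}$ obeys $F_{\st(\bar q_s)}$. So $\st(\bar q_s)$ does not decide $\dot\tau_{\bar\gamma^{[i]}}$, and the run can be continued. Finally $q=\st(\bar q_{\bar\gamma})$ forces $\dot z_{\bar\gamma}=z$.
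\end{proof}

\begin{lemma}\label{top}
Let $\kappa=\theta^+$ with $\theta$ regular and uncountable. If $\bP\Vdash2^{<\theta}\leq\kappa$, then $\bP\Vdash2^\theta\leq\kappa$.
\end{lemma}

\begin{proof}
In the extension we have $\kappa^{<\theta}=\kappa\cdot\theta^{<\theta}=\kappa\cdot2^{<\theta}=\kappa$. So \eqref{theta} holds, and the names $\dot d_{\delta,\theta}$ are defined.

Let $p\in\bP$ and $z\in{}^\theta2$. Let $\dot x$ be the canonical name of some $x\in{}^\kappa2$ that extends $z$, let $\dot D$ name $\kappa$, and let $\st$ be winning in $G(p,\theta+1)$. Choose an increasing sequence $\seq{N_i}{i<\theta}$ of models of size $<\theta$ with $\kappa,\theta,\mathbf c\in N_0$ and $\seq{N_j}{j\leq i}\in N_{i+1}$. Its union $N$ includes $\theta+1$, so $\delta=N\cap\kappa$ is an ordinal above $\theta$. The sets $N_i\cap Z$ show that $N$ is $\theta$-approachable. By Proposition~\ref{engine}, some $q\geq p$ forces $z=\dot d_{\delta,\theta}\rest\theta$. Hence $\delta\mapsto\dot d_{\delta,\theta}\rest\theta$ is forced to be onto ${}^\theta2$.
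\end{proof}

\begin{lemma}\label{small}
Let $\sigma$ be an infinite cardinal with $2^{<\sigma}=\sigma$, and let $\kappa\in\{\sigma^+,\sigma^{++}\}$. Then $\bP\Vdash2^\sigma\leq\kappa$.
\end{lemma}

\begin{proof}
As $\kappa\leq\sigma^{++}$, there is a $\subseteq$-cofinal family $\cA\subseteq[\kappa]^{\leq\sigma}$ of size $\kappa$. We may assume that it is closed under initial segments. For $a\in\cA$, let $\cF_a$ consist of the pairs $(f_1,f_2)$ such that $f_2\colon{}^\sigma2\to{}^\sigma2$ is constant, and $f_1\colon{}^\sigma2\to{}^a2$ is one-to-one and of the form
\[
f_1(b)=\bigcup_{i<\sigma}g(b\rest(i+1))
\]
for a map $g$ from ${}^{\sigma>}2$ to the partial functions from $a$ to $2$. Then $|\cF_a|\leq(2^\sigma)^{2^{<\sigma}}=2^\sigma$. Let $h_a\colon{}^a2\to{}^\sigma2$ be given by Lemma~\ref{bernstein}. We show that $a\mapsto h_a(\dot\eta\rest a)$ is forced to be onto ${}^\sigma2$.

Given $p$ and $z\in{}^\sigma2$, construct runs $\bar q_t$ and ordinals $\alpha_t$ as in the proof of Lemma~\ref{split}, with $\eps=\sigma$, but with one addition. At level $i$, choose $\gamma_i<\kappa$ above all $\gamma_j$ for $j<i$ and above all $\alpha_t$ for $t\in{}^i2$. This is possible since $2^{|i|}\leq\sigma$. We require that the last condition of $\bar q_{t\concat j}$ also forces a value $u_{t\concat j}$ to $\dot\eta\rest\gamma_i$.

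Choose $a\in\cA$ with $\{\alpha_t:t\in{}^{\sigma>}2\}\subseteq a\subseteq\sup_{i<\sigma}\gamma_i$. Put $g(t)=u_t\rest a$ for $t$ of successor length. The resulting $f_1$ is one-to-one, and $\st(\bar q_b)\Vdash\dot\eta\rest a=f_1(b)$ for every $b\in{}^\sigma2$. By the choice of $h_a$ there is $b$ with $h_a(f_1(b))=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collapse}]
The first assertion is Proposition~\ref{subset}. For the second, we show by induction on the infinite cardinal $\sigma<\kappa$ that $\bP\Vdash2^\sigma\leq\kappa$. The induction hypothesis gives $\bP\Vdash2^{<\sigma}\leq\kappa$.

If $\sigma^{++}<\kappa$, apply Lemma~\ref{gap} to $\sigma^+$. So assume $\kappa\in\{\sigma^+,\sigma^{++}\}$.

{\bf Case 1} $2^{<\sigma}=\sigma$. This includes $\sigma=\aleph_0$. Apply Lemma~\ref{small}.

{\bf Case 2} $\sigma$ is regular and uncountable. Apply Lemma~\ref{gap} if $\kappa=\sigma^{++}$, and Lemma~\ref{top} if $\kappa=\sigma^+$.

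{\bf Case 3} $\sigma$ is singular and $2^{<\sigma}>\sigma$. We argue in the extension. No $\sigma$-sequences were added, so still $2^{<\sigma}>\sigma$. Hence $2^{<\sigma}$ is $\sigma^+$ or $\sigma^{++}$. Being a successor cardinal, it equals $2^\rho$ for some $\rho$ with $\cf(\sigma)\leq\rho<\sigma$. Then $2^\sigma=(2^{<\sigma})^{\cf(\sigma)}=2^\rho\leq\kappa$.

Thus $\bP\Vdash2^{<\kappa}=\kappa$. Since the set ${}^{\kappa>}2$ is unchanged, $(2^{<\kappa})^\bV$ has cardinality $\kappa$ in the extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In both parts $\bP$ is $(<\kappa)$-strategically complete. By Theorem~\ref{collapse}, it satisfies the hypotheses of Corollary~\ref{conditional}.
\end{proof}

\section{Applications and Limitations}\label{S6}

\begin{proof}[Proof of Corollary~\ref{trees}]
Each of these forcings has a dense $(<\kappa)$-complete subset, see \cite{Ka} and \cite[Sections 2 and 6]{MS}. This does not depend on the value of $\kappa^{<\kappa}$. So COM wins $G(p,\kappa)$ by playing inside that subset. The generic branch is a new $\kappa$-sequence, and Theorem~\ref{main}(1) applies.
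\end{proof}

Theorem~\ref{collapse} also shows that the usual assumption $\kappa^{<\kappa}=\kappa$ in the theory of higher tree forcings cannot be avoided by changing the forcing.

\begin{corollary}
The following are equivalent.
\begin{enumerate}[(1)]
\item $\kappa^{<\kappa}=\kappa$.
\item Some $(<\kappa)$-strategically complete forcing adds a $\kappa$-sequence of ordinals and preserves $\kappa^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (1), the forcing that adds a Cohen subset of $\kappa$ has size $\kappa$ and witnesses (2). If (1) fails, then $2^{<\kappa}\geq\kappa^+$, and (2) fails by Theorem~\ref{collapse}.
\end{proof}

\begin{remark}\label{sharp}\hfill
\begin{enumerate}[(a)]
\item Part (1) of Theorem~\ref{main} does not extend to $(<\kappa)$-strategically complete forcings. Let $\kappa$ be Mahlo, and let $S$ be the set of regular cardinals below $\kappa$. Force with the closed bounded subsets of $\kappa\setminus S$, ordered by end extension. In a game of length $\alpha<\kappa$, COM first moves the maximum above $\alpha$ and then increases it in every round. The supremum reached at any limit round is singular, so COM wins. The generic club is disjoint from $S$, so $\diamondsuit_\kappa(S)$ fails in the extension.

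\item In neither theorem is it enough that no sequences of length $<\kappa$ are added. Suppose that CH fails and that there is a Suslin tree, as is the case after adding $\aleph_2$ Cohen reals to $L$. Forcing with the tree adds a subset of $\omega_1$ and no countable sequences. It is ccc, so CH still fails in the extension.
\end{enumerate}
\end{remark}

\end{document}
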